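\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}

\begin{document}

\title[An Elementary Proof for Mean Field FBSDEs]{An Elementary Existence Proof for Mean Field Forward-Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Carmona and Delarue on the solvability of non-degenerate forward-backward stochastic differential equations (FBSDEs) of McKean-Vlasov type. A one-step Gaussian approximation replaces all the parabolic regularity theory behind the earlier proof, and one application of Schauder's theorem then gives the solution.
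\end{abstract}

\maketitle

\section{\textbf{Introduction}}

An equation of McKean-Vlasov type describes a random state whose evolution depends on its own law. When this state is controlled, as in the mean field games of Lasry and Lions \cite{LL}, the optimality conditions couple it with a backward equation. Carmona and Delarue \cite{CD} proved that such forward-backward systems are solvable on any time interval if the coefficients are Lipschitz, the volatility is non-degenerate and suitable growth conditions hold. This note gives a simpler proof of their theorem.

The proof in \cite{CD} has three stages. It first quotes the global solvability of classical non-degenerate FBSDEs from \cite{Delarue02}, which rests on gradient estimates for quasilinear parabolic systems in the tradition of \cite{LSU}. It then treats bounded coefficients by applying Schauder's theorem to pairs made of a function and a measure. Finally, it reaches unbounded coefficients by a second compactness argument, which needs the local regularity results of \cite{Delarue03,DelarueGuatteri,Friedman}. The later account in \cite[Chapter 4]{CDbook} also takes the classical theorem as an input. Probabilistic proofs of the underlying estimates exist \cite{Delarue03,Jackson}, but they use the Krylov-Safonov theorem and BMO martingales.

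We use none of these results. Our tools are basic stochastic calculus, the solvability of Lipschitz backward equations, and the fixed point theorems of Banach and Schauder. The main point is a direct proof that, once the law is frozen, the backward component is a Lipschitz function of the forward one, with a constant independent of the frozen law. This proof allows an unbounded drift, so the third stage disappears, and the only unknown in the fixed point problem is the flow of laws.

Several ingredients are borrowed. Freezing the law and applying Schauder's theorem is the plan of \cite{CD,CDmfg}, and the bound on the backward component comes from \cite{CD}. Solving on short intervals goes back to Antonelli \cite{Antonelli}, and joining the intervals by an a priori Lipschitz bound is the method of \cite{Delarue02}. Proving a H\"older bound first is classical, and its use to control the martingale part appears in \cite{XZ,Jackson}. The one-step Gaussian approximation is the device of Fournier and Printems \cite{FP}, which Debussche and Romito \cite{DR,Romito} combined with higher order differences to study densities. Coupling two processes started where a H\"older quotient is nearly maximal is a probabilistic form of the Ishii-Lions method \cite{IL}; see \cite{PP,AP}. What we have not found elsewhere is the argument of Lemma \ref{le:holder}: for a small exponent, near maximality itself forces the volatility to be almost deterministic.

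Section \ref{se:main} contains the statement and its complete proof. Section \ref{se:applications} comments briefly on applications.

\section{\textbf{Existence for Non-Degenerate Systems of McKean-Vlasov Type}}
\label{se:main}

\subsection{Notation}

Let $W$ be an $m$-dimensional Wiener process on $(\Omega,\cF,\PP)$, with augmented filtration $(\cF_t)_{0\le t\le T}$. Vectors and matrices carry the Euclidean norm. We write $\PP_\xi$ for the law of a random variable $\xi$ and $\|\xi\|_q$ for its $L^q$ norm. For progressively measurable processes on a given interval, we set
$$
\|X\|_{\bS}^2=\EE\sup_r|X_r|^2,\qquad \|Z\|_{\HH}^2=\EE\int|Z_r|^2dr .
$$
In a solution $(X,Y,Z)$, the processes $X$ and $Y$ are continuous and $\|X\|_\bS+\|Y\|_\bS+\|Z\|_\HH<\infty$.

The space $\cP_2(\RR^k)$ of probability measures with a second moment carries the $2$-Wasserstein distance $\cW_2$. We put $M_q(\mu)=(\int|w|^q\,d\mu(w))^{1/q}$, and we call $\mu^{(1)}$ and $\mu^{(2)}$ the marginals of a measure $\mu$ on $\RR^d\times\RR^p$.

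We shall use the basic theorem on backward equations, due to Pardoux and Peng (see \cite[Section 2]{EPQ}). Let $\zeta\in L^2(\cF_{t_1})$, and let $\psi(r,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $\|\psi(\cdot,0,0)\|_\HH<\infty$. Then the equation $dY_r=-\psi(r,Y_r,Z_r)dr+Z_rdW_r$, $Y_{t_1}=\zeta$, has a unique solution on $[t_0,t_1]\subset[0,T]$, and for two sets of data
\begin{equation}
\label{fo:bsde}
\|Y-Y'\|_\bS+\|Z-Z'\|_\HH\le C_{L,T}\bigl(\|\zeta-\zeta'\|_2+\|(\psi-\psi')(\cdot,Y',Z')\|_\HH\bigr).
\end{equation}

\subsection{Assumptions and Main Result}

Given $x_0\in\RR^d$, we look for processes $X$, $Y$, $Z$ with values in $\RR^d$, $\RR^p$, $\RR^{p\times m}$ such that, on $[0,T]$,
\begin{equation}
\label{fo:mkv}
\begin{split}
&dX_t=B\bigl(t,X_t,Y_t,Z_t,\PP_{(X_t,Y_t)}\bigr)dt+\Sigma\bigl(t,X_t,Y_t,\PP_{(X_t,Y_t)}\bigr)dW_t,\\
&dY_t=-F\bigl(t,X_t,Y_t,Z_t,\PP_{(X_t,Y_t)}\bigr)dt+Z_tdW_t,\\
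&X_0=x_0,\qquad Y_T=G(X_T,\PP_{X_T}).
\end{split}
\end{equation}
The coefficients are Borel functions which satisfy the following conditions for some $L\ge1$.

\vskip 4pt
(A1) The maps $B(t,\cdot)$, $F(t,\cdot)$, $\Sigma(t,\cdot)$ and $G$ are $L$-Lipschitz, measures being compared in $\cW_2$.

\vskip 4pt
(A2) We have $|\Sigma|\le L$, $|G|\le L$ and
\begin{align*}
|B(t,x,y,z,\mu)|&\le L\bigl(1+|x|+|y|+|z|+M_2(\mu)\bigr),\\
|F(t,x,y,z,\mu)|&\le L\bigl(1+|y|+M_2(\mu^{(2)})\bigr).
\end{align*}

(A3) We have $\Sigma\Sigma^\dagger\ge L^{-1}I_d$, where $\dagger$ denotes transposition.

\begin{theorem}[Carmona and Delarue \cite{CD}]
\label{th:main}
If (A1--3) hold, then the system \eqref{fo:mkv} admits a solution.
\end{theorem}

Here is the idea. When the law is frozen, one has $Y_t=u(t,X_t)$ near the terminal time, and the construction can be continued backward as long as the Lipschitz constant of $u$ stays bounded. Over a short time, $X$ is nearly Gaussian provided that $Y$ moves little. We show that $Y$ does move little when started from two points which nearly realize the $\alpha$-H\"older seminorm of $u$, for small $\alpha$. The two Gaussian laws overlap, and this bounds the seminorm. It follows that $Y$ moves little from every starting point. Hence $u$ is close to a Gaussian convolution at every scale, which bounds its Lipschitz constant.

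\begin{remark}
In \cite{CD} the map $t\mapsto\Sigma(t,0,0,\delta_{(0,0)})$ is also required to be continuous. We do not need this.
\end{remark}

\subsection{Preliminaries}

\emph{We may assume that $|F|\le L$.} Indeed, compose $F$ with the projection onto the centered ball of radius $L(1+2k_0)$, where $k_0=L(1+T)e^{2LT}$. This preserves (A1--3). For a solution of the modified system, taking conditional expectations in the backward equation shows that $k(t)=\sup_{r\ge t}\|Y_r\|_\infty$ is finite and that $k(t)\le L+L\int_t^T(1+2k(r))dr$. By Gronwall's lemma $k\le k_0$. So the projection is inactive along the solution, which therefore solves \eqref{fo:mkv}. It remains to enlarge $L$.

From now on, $C$ denotes constants which depend only on $L$, $T$ and the dimensions.

A \emph{flow} is a continuous map $\nu:[0,T]\to\cP_2(\RR^d\times\RR^p)$, and we set $D(\nu,\nu')=\sup_t\cW_2(\nu_t,\nu'_t)$. Given a flow, let $b$, $f$, $\sigma$ be the coefficients $B$, $F$, $\Sigma$ with measure argument $\nu_r$ at time $r$, and let $g=G(\cdot,\nu_T^{(1)})$. The frozen system is
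\begin{equation}
\label{fo:frozen}
\begin{split}
&dX_r=b(r,X_r,Y_r,Z_r)dr+\sigma(r,X_r,Y_r)dW_r,\\
&dY_r=-f(r,X_r,Y_r,Z_r)dr+Z_rdW_r.
\end{split}
\end{equation}
Any solution on $[t,T]$ with $Y_T=g(X_T)$ satisfies
\begin{equation}
\label{fo:basic}
|Y_r|\le K:=L(1+T),\qquad \EE\Bigl[\Bigl(\int_t^T|Z_r|^2dr\Bigr)^2\Bigr]\le C.
\end{equation}
The first bound follows by conditioning. It shows that the martingale $\int_t^\cdot Z\,dW$ is bounded by $3K$, and the Burkholder-Davis-Gundy inequality gives the second.

A function $u:[t_0,t_1]\times\RR^d\to\RR^p$, Lipschitz in space uniformly in time, is a \emph{decoupling field} if, for all $t\in[t_0,t_1]$ and $\xi\in L^2(\cF_t)$, the system \eqref{fo:frozen} has a solution on $[t,t_1]$ with $X_t=\xi$ and $Y_r=u(r,X_r)$ a.s.\ for each $r$. Since solutions can be concatenated, two decoupling fields on adjacent intervals which agree at the common endpoint form a decoupling field.

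The next lemma is standard \cite{Antonelli,Delarue02}. We recall its proof.

\begin{lemma}
\label{le:local}
For every $\Gamma>0$ there are $h,c>0$, depending only on $\Gamma$, $L$ and $T$, with the following property. Let $0\le t_1-t_0\le h$, let $\nu$ be a flow, let $\xi\in L^2(\cF_{t_0})$, and let $\phi$ be $\Gamma$-Lipschitz. Then \eqref{fo:frozen} has a unique solution with $X_{t_0}=\xi$ and $Y_{t_1}=\phi(X_{t_1})$. For two sets of data,
\begin{equation}
\label{fo:local}
\|X-X'\|_\bS+\|Y-Y'\|_\bS\le c\bigl(\|\xi-\xi'\|_2+\sup|\phi-\phi'|+D(\nu,\nu')\bigr).
\end{equation}
Moreover, there is a decoupling field on $[t_0,t_1]$ with $u(t_1,\cdot)=\phi$.
\end{lemma}

\begin{proof}
Given a continuous adapted $X$ with $\|X\|_\bS<\infty$, solve the backward equation with terminal value $\phi(X_{t_1})$, and put $\hat X=\xi+\int_{t_0}^\cdot b(r,X,Y,Z)dr+\int_{t_0}^\cdot\sigma(r,X,Y)dW$. By \eqref{fo:bsde} and the inequalities of Cauchy-Schwarz and Doob,
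$$
\|\hat X-\hat X'\|_\bS\le\|\xi-\xi'\|_2+c_0\sqrt h\,\bigl(\|X-X'\|_\bS+\sup|\phi-\phi'|+D(\nu,\nu')\bigr),
$$
with $c_0=c_0(\Gamma,L,T)$. Choose $h$ with $c_0\sqrt h\le1/2$. Then $X\mapsto\hat X$ is a contraction, which gives existence and uniqueness. The same inequality and \eqref{fo:bsde} give \eqref{fo:local}.

For the solution started from $X_t=x\in\RR^d$, the iteration can be run in the filtration of the increments of $W$ after $t$. So $u(t,x):=Y_t$ is deterministic, and it is $c$-Lipschitz in $x$ by \eqref{fo:local}. For the solution started from $X_t=\xi$, the identity $Y_t=u(t,\xi)$ holds by uniqueness if $\xi$ takes finitely many values, and then in general by \eqref{fo:local}. Applied to the restriction of the solution to $[r,t_1]$, it gives $Y_r=u(r,X_r)$.
\end{proof}

\subsection{A Priori Bound on the Decoupling Field}
\label{sub:apriori}

In this subsection we fix a flow and a decoupling field $u$ on some interval $[t_0,T]$, with $u(T,\cdot)=g$. By \eqref{fo:basic} we have $|u|\le K$. As $u$ is also Lipschitz in space, the seminorms
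$$
H_\alpha=\sup_{t,\;x\ne x'}\frac{|u(t,x)-u(t,x')|}{|x-x'|^\alpha},\qquad 0<\alpha\le1,
$$
are finite. We want to bound $H_1$ independently of $\nu$ and $t_0$.

Given $(t,x)\in[t_0,T]\times\RR^d$ and a scale $\rho\in(0,1]$, put $s=\min(t+\rho^2,T)$. To follow the unbounded drift, let $\chi$ solve the ordinary differential equation $\chi_r=x+\int_t^rb(\tau,\chi_\tau,0,0)d\tau$. For $a\in\RR^d$ with $|a|\le\rho$, let $(X^a,Y^a,Z^a)$ be a solution of \eqref{fo:frozen} with $X^a_t=x+a$ and $Y^a_r=u(r,X^a_r)$, and set
$$
y^a=u(t,x+a),\qquad e_a=\Bigl(\EE\int_t^s|Z^a_r|^2dr\Bigr)^{1/2},\qquad N^a=a+\chi_s+\int_t^s\sigma(r,\chi_r,y^a)dW_r .
$$
The vector $N^a$ is Gaussian. If $s<T$, its covariance lies between $L^{-1}\rho^2I_d$ and $L^2\rho^2I_d$.

\begin{lemma}
\label{le:step}
For $|a|\le\rho$ and $\alpha\in(0,1]$, with $C$ independent of $\alpha$,
\begin{gather}
|y^a-\EE u(s,X^a_s)|\le L\rho^2,\label{fo:mean}\\
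\|X^a_s-\chi_s\|_2\le C\rho,\qquad \|X^a_s-N^a\|_2\le C\rho(\rho+e_a),\label{fo:gauss}\\
\bigl(|y^a-y^0|^2+e_a^2+e_0^2\bigr)^{1/2}\le(1+C\alpha)H_\alpha\rho^\alpha+2L\rho^2.\label{fo:energy}
\end{gather}
\end{lemma}

\begin{proof}
Let $I^a_r=\int_t^rZ^adW$. For $r\in[t,s]$, the backward equation gives
\begin{equation}
\label{fo:mart}
|u(r,X^a_r)-y^a-I^a_r|\le L\rho^2 .
\end{equation}
This proves \eqref{fo:mean}, and also $\|Y^a_r-y^a\|_2\le L\rho^2+e_a$.

The drift of $X^a-\chi$ is bounded by $L(|X^a-\chi|+K+|Z^a|)$ and its volatility by $L$. Moreover $\|\int_t^s|Z^a_r|dr\|_2\le\rho e_a$, and $e_a\le C$ by \eqref{fo:basic}. Gronwall's lemma yields $\|X^a_r-\chi_r\|_2\le C\rho$ on $[t,s]$. Consequently, the integral of this drift over $[t,s]$ has $L^2$ norm at most $C\rho(\rho+e_a)$, and
$$
\|\sigma(r,X^a_r,Y^a_r)-\sigma(r,\chi_r,y^a)\|_2\le C(\rho+e_a).
$$
It\^o's isometry completes the proof of \eqref{fo:gauss}.

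For \eqref{fo:energy}, realize the pairs $(X^a_s,I^a_s)$ and $(X^0_s,I^0_s)$ independently on a product space. Since $I^a_s$ and $I^0_s$ are centered, the left side of \eqref{fo:energy} equals $\|y^a-y^0+I^a_s-I^0_s\|_2$. By \eqref{fo:mart} and Jensen's inequality, this is at most
$$
H_\alpha\|X^a_s-X^0_s\|_2^\alpha+2L\rho^2\le H_\alpha(C\rho)^\alpha+2L\rho^2 .
$$
Finally, $C^\alpha\le1+C\alpha$.
\end{proof}

The constant $1+C\alpha$ in \eqref{fo:energy} tends to $1$ as $\alpha\to0$. Thus, if $|y^a-y^0|$ is close to $H_\alpha\rho^\alpha$, little room is left for $e_a$ and $e_0$.

\begin{lemma}
\label{le:holder}
There is $\alpha\in(0,1)$, depending only on $L$, $T$ and the dimensions, such that $H_\alpha\le1/\alpha$.
\end{lemma}

\begin{proof}
Suppose that $0<\alpha<1/(4K)$ and $H_\alpha>1/\alpha$. We show that
\begin{equation}
\label{fo:absurd}
1-\alpha^{\alpha/2}\le C\alpha,
\end{equation}
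all constants in this proof being independent of $\alpha$. This suffices, because the left side is equivalent to $\frac\alpha2\log\frac1\alpha$ as $\alpha\to0$, so that \eqref{fo:absurd} fails for small $\alpha$.

Choose $t$, $x$ and $a\ne0$ such that
$$
|u(t,x+a)-u(t,x)|\ge(1-\alpha)\Delta,\qquad\text{where }\rho=|a|\text{ and }\Delta=H_\alpha\rho^\alpha .
$$
Then $\Delta\le4K$ and $\rho^\alpha\le\alpha\Delta<1$. So $\rho<1$, Lemma \ref{le:step} applies, and
\begin{equation}
\label{fo:rho}
\rho^2\le\rho\le\alpha\Delta\le4K\alpha .
\end{equation}
If $s=T$, then $u(s,\cdot)=g$ is $L$-Lipschitz, and \eqref{fo:mean} and \eqref{fo:gauss} give $\Delta/2\le|y^a-y^0|\le C\rho\le C\alpha\Delta$. Hence $1\le C\alpha$, and \eqref{fo:absurd} holds.

Assume now that $s<T$. By \eqref{fo:energy} and \eqref{fo:rho},
$$
e_a^2+e_0^2\le\bigl[(1+C\alpha)^2-(1-\alpha)^2\bigr]\Delta^2\le C\alpha ,
$$
so that \eqref{fo:gauss} becomes
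\begin{equation}
\label{fo:close}
\|X^a_s-N^a\|_2+\|X^0_s-N^0\|_2\le C\rho\sqrt\alpha .
\end{equation}
The Gaussian vectors $(N^a-\chi_s)/\rho$ and $(N^0-\chi_s)/\rho$ both have density at least $(2\pi L^2)^{-d/2}e^{-2L}$ on the unit ball. Their laws thus have a common part of mass $\delta=\delta(d,L)>0$, and we can couple them so that the event $A=\{N^a=N^0\}$ has probability at least $\delta$. On the space of this coupling, draw $X^a_s$ from its conditional law given $N^a$, and $X^0_s$ from its conditional law given $N^0$. The laws of the pairs $(X^a_s,N^a)$ and $(X^0_s,N^0)$ are unchanged. By \eqref{fo:gauss} and \eqref{fo:close}, the variable $R=|X^a_s-X^0_s|/\rho$ therefore satisfies
$$
\EE R\le C,\qquad \EE[R\,\mathbf 1_A]\le C\sqrt\alpha .
$$
By concavity, $R^\alpha\le\lambda^\alpha+\alpha R/\lambda$ for every $\lambda\in(0,1]$. Taking $\lambda=\sqrt\alpha$ on $A$ and $\lambda=1$ elsewhere, we get
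$$
\EE[R^\alpha]\le1-\delta\bigl(1-\alpha^{\alpha/2}\bigr)+C\alpha .
$$
On the other hand, \eqref{fo:mean} and the definition of $H_\alpha$ give
$$
(1-\alpha)\Delta\le|y^a-y^0|\le\Delta\,\EE[R^\alpha]+2L\rho^2 ,
$$
so $\EE[R^\alpha]\ge1-C\alpha$ by \eqref{fo:rho}. The two bounds on $\EE[R^\alpha]$ prove \eqref{fo:absurd}.
\end{proof}

We pass to the Lipschitz bound through second differences, by the doubling argument familiar from Marchaud's inequality.

\begin{proposition}
\label{pr:lip}
There is $\Gamma\ge L$, depending only on $L$, $T$ and the dimensions, such that $H_1\le\Gamma$.
\end{proposition}

\begin{proof}
Fix $\alpha$ as in Lemma \ref{le:holder}, and put
$$
\ell(\varepsilon)=\max\Bigl(L,\ \sup_{t,\,x,\,|a|=\varepsilon}\frac{|u(t,x+a)-u(t,x)|}{\varepsilon}\Bigr),\qquad
\Lambda=\sup_{\varepsilon>0}\ell(\varepsilon)=\max(L,H_1)<\infty .
$$
Take any $t$, $x$ and $\rho\in(0,1]$. For $|a|\le\rho$, inequality \eqref{fo:energy} now gives $|y^a-y^0|+e_a\le C\rho^\alpha$. Since $\|N^a-a-N^0\|_2\le L\rho|y^a-y^0|$, we deduce from \eqref{fo:gauss} that $\|X^a_s-a-N^0\|_2\le C\rho^{1+\alpha}$. By \eqref{fo:mean}, the function $v(a)=\EE u(s,a+N^0)$ satisfies
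\begin{equation}
\label{fo:approx}
|y^a-v(a)|\le C\Lambda\rho^{1+\alpha},\qquad |a|\le\rho .
\end{equation}

Let $|a|=\varepsilon\le\rho/2$. If $s=T$, then $|v(a)-v(0)|\le L\varepsilon$. If $s<T$, the density $q$ of $N^0$ satisfies $\int|\nabla q|\le C/\rho$. Hence $\nabla v=-\int u(s,\cdot+w)\nabla q(w)^\dagger dw$ is $C\Lambda/\rho$-Lipschitz, and
$$
|v(a)-v(0)|\le\tfrac12|v(2a)-v(0)|+C\Lambda\varepsilon^2/\rho .
$$
In both cases, \eqref{fo:approx} at $0$, $a$ and $2a$ yields
$$
|y^a-y^0|\le\varepsilon\,\ell(2\varepsilon)+C\Lambda\bigl(\varepsilon^2/\rho+\rho^{1+\alpha}\bigr).
$$
For $\varepsilon\le1/2$ we may choose $\rho=(2\varepsilon)^{2/(2+\alpha)}$, which lies in $[2\varepsilon,1]$. With $\beta=\alpha/(2+\alpha)$, we obtain
$$
\ell(\varepsilon)\le\ell(2\varepsilon)+C\Lambda\varepsilon^\beta .
$$
Let $\varepsilon_0\le1/2$. Above $\varepsilon_0$ we have $\ell\le2K/\varepsilon_0$. Doubling $\varepsilon$ until it exceeds $\varepsilon_0$ and summing a geometric series, we find $\Lambda\le2K/\varepsilon_0+C\Lambda\varepsilon_0^\beta$. Choose $\varepsilon_0$ with $C\varepsilon_0^\beta\le1/2$. As $\Lambda$ is finite, $\Lambda\le\Gamma:=4K/\varepsilon_0$.
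\end{proof}

\subsection{Fixed Point Argument}

\begin{lemma}
\label{le:global}
For every flow $\nu$ there is a decoupling field $u^\nu$ on $[0,T]$, $\Gamma$-Lipschitz in space, with $u^\nu(T,\cdot)=g$. The associated solutions $(X^\nu,Y^\nu,Z^\nu)$ started from $X_0=x_0$ satisfy
\begin{equation}
\label{fo:stability}
\|X^\nu-X^{\nu'}\|_\bS+\|Y^\nu-Y^{\nu'}\|_\bS\le C\,D(\nu,\nu').
\end{equation}
\end{lemma}

\begin{proof}
Take $\Gamma$ from Proposition \ref{pr:lip} and $h$ from Lemma \ref{le:local}, and set $n=\lceil T/h\rceil$ and $t_i=iT/n$. Start from $u^\nu(T,\cdot)=g$. If $u^\nu$ is a $\Gamma$-Lipschitz decoupling field on $[t_{i+1},T]$, Lemma \ref{le:local} extends it to $[t_i,T]$, and the extension is again $\Gamma$-Lipschitz by Proposition \ref{pr:lip}. After $n$ steps we reach time $0$.

Let $\eta_i=\sup|u^\nu(t_i,\cdot)-u^{\nu'}(t_i,\cdot)|$. Then $\eta_n\le L\,D(\nu,\nu')$, and \eqref{fo:local} with $\xi=\xi'=x$ gives $\eta_i\le c(\eta_{i+1}+D(\nu,\nu'))$. So $\eta_i\le C\,D(\nu,\nu')$ for all $i$. Applying \eqref{fo:local} on $[t_0,t_1],\dots,[t_{n-1},t_n]$ in turn gives \eqref{fo:stability}.
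\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Define $\Phi(\nu)_t=\PP_{(X^\nu_t,Y^\nu_t)}$. If $\Phi(\nu)=\nu$, then $(X^\nu,Y^\nu,Z^\nu)$ solves \eqref{fo:mkv}. By \eqref{fo:stability}, $\Phi$ is continuous for $D$, so we look for an invariant compact convex set. We drop the superscript $\nu$, and we allow constants to depend on $x_0$.

By (A2), the bound $|Y|\le K$ and Gronwall's lemma,
$$
|X_t|\le C\Bigl(1+\int_0^T|Z_r|dr+\sup_{\tau\le T}\Bigl|\int_0^\tau\sigma(r,X_r,Y_r)dW_r\Bigr|+\int_0^tM_2(\nu_r)dr\Bigr).
$$
Take fourth moments, using \eqref{fo:basic} and $|\sigma|\le L$. We get $M_4(\Phi(\nu)_t)^4\le\kappa\bigl(1+\int_0^tM_4(\nu_r)^4dr\bigr)$, with $\kappa$ independent of $\nu$. Hence $\Phi$ preserves the condition
\begin{equation}
\label{fo:moment}
M_4(\nu_t)^4\le\kappa e^{\kappa t},\qquad 0\le t\le T.
\end{equation}
Under \eqref{fo:moment} we have $\|b(\cdot,X,Y,Z)\|_\HH\le C$, so $\|X_s-X_t\|_2\le C\sqrt{s-t}$ for $t\le s$. Next, $Y_t$ is within $L(s-t)$ of $\EE[Y_s|\cF_t]$, which is the best $\cF_t$-measurable approximation of $Y_s=u(s,X_s)$ in $L^2$. Therefore
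$$
\|Y_s-Y_t\|_2\le\|u(s,X_s)-u(s,X_t)\|_2+L(s-t)\le C\sqrt{s-t}.
$$
Thus, for a suitable $\kappa'$, the map $\Phi$ preserves the set $E$ of flows which satisfy \eqref{fo:moment} and $\cW_2(\nu_s,\nu_t)^2\le\kappa'|s-t|$ for all $s$ and $t$.

The set $E$ contains the constant flow $\delta_{(0,0)}$, and it is convex because $\cW_2^2$ is jointly convex. The sublevel sets of $M_4$ are compact for $\cW_2$, so $(E,D)$ is compact by the Arzel\`a-Ascoli theorem. Equip the linear span of $E$ with the norm
$$
\|\nu\|=\sup\Bigl\{\int\psi\,d\nu_t\;;\ 0\le t\le T,\ |\psi|\le1,\ \psi\text{ is $1$-Lipschitz}\Bigr\}.
$$
On $E$ we have $\|\nu-\nu'\|\le D(\nu,\nu')$, so by compactness the two distances define the same topology on $E$. Hence $\Phi$ is a continuous self-map of a nonempty compact convex subset of a normed space. By Schauder's theorem, it has a fixed point.
\end{proof}

\section{\textbf{Applications}}
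\label{se:applications}

The applications to mean field games and to controlled McKean-Vlasov dynamics in \cite[Section 3]{CD} use only the statement of Theorem \ref{th:main}. The existence results obtained there for the two optimality systems therefore need no parabolic regularity theory either. As an example in \cite{CD} shows, (A1--3) do not imply uniqueness.

When the coefficients do not depend on the measure, Lemma \ref{le:global} gives an elementary proof of the existence result and the Lipschitz bound of \cite{Delarue02} under (A1--3), with a drift of linear growth in $x$ and coefficients which are only measurable in time. The result of \cite{Delarue02} also covers other cases, notably drivers of linear growth in $z$. These lie outside (A2), and we have not treated them.

\begin{thebibliography}{99}

\bibitem{Antonelli}
F.~Antonelli.
\newblock Backward-forward stochastic differential equations.
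\newblock {\em Ann. Appl. Probab.}, 3:777--793, 1993.

\bibitem{AP}
\'A.~Arroyo and M.~Parviainen.
\newblock Asymptotic H\"older regularity for the ellipsoid process.
\newblock arXiv:1905.02037.

\bibitem{CD}
R.~Carmona and F.~Delarue.
\newblock Mean field forward-backward stochastic differential equations.
\newblock {\em Electron. Commun. Probab.}, 18(68):1--15, 2013. We refer to the version of November 2012, arXiv:1211.4186.

\bibitem{CDmfg}
R.~Carmona and F.~Delarue.
\newblock Probabilistic analysis of mean-field games.
\newblock {\em SIAM J. Control Optim.}, 51:2705--2734, 2013.

\bibitem{CDbook}
R.~Carmona and F.~Delarue.
\newblock {\em Probabilistic Theory of Mean Field Games with Applications I}.
\newblock Springer, 2018.

\bibitem{DR}
A.~Debussche and M.~Romito.
\newblock Existence of densities for the 3D Navier-Stokes equations driven by Gaussian noise.
\newblock {\em Probab. Theory Related Fields}, 158:575--596, 2014.

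\bibitem{Delarue02}
F.~Delarue.
\newblock On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case.
\newblock {\em Stochastic Process. Appl.}, 99:209--286, 2002.

\bibitem{Delarue03}
F.~Delarue.
\newblock Estimates of the solutions of a system of quasi-linear PDEs. A probabilistic scheme.
\newblock In {\em S\'eminaire de Probabilit\'es XXXVII}, pages 290--332. Springer, 2003.

\bibitem{DelarueGuatteri}
F.~Delarue and G.~Guatteri.
\newblock Weak existence and uniqueness for forward-backward SDEs.
\newblock {\em Stochastic Process. Appl.}, 116:1712--1742, 2006.

\bibitem{EPQ}
N.~El~Karoui, S.~Peng, and M.-C.~Quenez.
\newblock Backward stochastic differential equations in finance.
\newblock {\em Math. Finance}, 7:1--71, 1997.

\bibitem{FP}
N.~Fournier and J.~Printems.
\newblock Absolute continuity for some one-dimensional processes.
\newblock {\em Bernoulli}, 16:343--360, 2010.

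\bibitem{Friedman}
A.~Friedman.
\newblock {\em Partial Differential Equations of Parabolic Type}.
\newblock Prentice-Hall, 1964.

\bibitem{IL}
H.~Ishii and P.-L.~Lions.
\newblock Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.
\newblock {\em J. Differential Equations}, 83:26--78, 1990.

\bibitem{Jackson}
J.~Jackson.
\newblock On quasilinear parabolic systems and FBSDEs of quadratic growth.
\newblock arXiv:2206.08334.

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva.
\newblock {\em Linear and Quasi-linear Equations of Parabolic Type}.
\newblock American Mathematical Society, 1968.

\bibitem{LL}
J.-M.~Lasry and P.-L.~Lions.
\newblock Mean field games.
\newblock {\em Jpn. J. Math.}, 2:229--260, 2007.

\bibitem{PP}
A.~Porretta and E.~Priola.
\newblock Global Lipschitz regularizing effects for linear and nonlinear parabolic equations.
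\newblock arXiv:1111.1748.

\bibitem{Romito}
M.~Romito.
\newblock A simple method for the existence of a density for stochastic evolutions with rough coefficients.
\newblock arXiv:1707.05042.

\bibitem{XZ}
H.~Xing and G.~\v{Z}itkovi\'c.
\newblock A class of globally solvable Markovian quadratic BSDE systems and applications.
\newblock arXiv:1603.00217.

\end{thebibliography}

\end{document}
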